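\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Log}{Log}

\title{{\sc Complex singularities for viscous conservation laws with piecewise-smooth initial conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recent formal asymptotics for Burgers' equation indicate that a step in the initial condition emits a string of complex poles, located by the Lambert-$W$ function. A jump in any derivative was conjectured to do the same. We prove this, and extend it to every viscous conservation law with a polynomial flux of degree $p\geq2$, without using an exact solution. A jump in the $n$th derivative emits infinitely many singularities at $t=0^+$. Each is an algebraic singularity of exponent $-1/(p-1)$, with a convergent local series and no logarithms. We locate those with index $\OO(\ln(1/t))$ to within a fraction $\OO(1/\ln(1/t))$ of their spacing, determine their velocities, and prove that the solution near them converges to a complex travelling wave. There are no other singularities beneath the string on the scale $(t\ln(1/t))^{1/2}$, and this scale cannot be enlarged for general piecewise-smooth data.
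\end{abstract}

\section{Introduction}

Solutions of nonlinear parabolic partial differential equations (pdes) often become analytic in $x$ as soon as $t>0$, and one may then ask where their continuations to complex $x$ are singular. For Burgers' equation the Cole-Hopf transform shows that the singularities are simple poles, whose motion has been studied in detail for analytic initial conditions \cite{bessis,senouf,vandenheuvel}. For pdes without exact solutions, the subject relies largely on formal asymptotics and computation, as in \cite{fasondini}.

Gentner, Dallaston and McCue \cite{gdm} raised the question for initial conditions that are not analytic. By matched asymptotic expansions, compared with exact solutions of Burgers' equation, they found that a step emits a string of poles described by the Lambert-$W$ function. They also treated one example with a discontinuous derivative. They conjectured that the pattern near each discontinuity is determined locally. They conjectured further that a discontinuity in any derivative emits infinitely many poles, along a convex curve with asymptotic directions $\pi/4$ and $3\pi/4$. Finally, they suggested that their approach might apply to pdes without exact solutions.

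Here we address all three points for
\begin{equation}
u_t+f(u)_x=\mu u_{xx},\qquad u(x,0)=u_0(x),\qquad \mu>0,
\label{pde}
\end{equation}
where $f(u)=au^p+\cdots$ is any real polynomial of degree $p\ge2$. Burgers' equation has $f=u^2/2$. For $p\geq3$ the Cole-Hopf transform is not available, and the singularities turn out to be branch points.

The closest rigorous work is that of Costin and Tanveer \cite{costintanveer} on the modified Harry-Dym equation with the initial condition $y^{-1/2}$. They show that a small-time series converges in an annulus around a singularity of its leading term, and so identify a singularity of the pde to leading order. Lejard \cite{lejard} studies the strip of analyticity of perturbed viscous shocks for (\ref{pde}). For rough data, lower bounds of order $(t\ln(1/t))^{1/2}$ on the radius of analyticity are known for the Navier-Stokes equations and semilinear parabolic systems \cite{herbst,chemin}. A matching upper bound has been found for particular solutions of a model equation \cite{cheap}. These bounds do not resolve individual singularities.

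Our proof follows the regions proposed in \cite{gdm}. The use of a convergent series in a fractional power of $t$ is in the spirit of \cite{costintanveer}, and its resummation in an exponential variable is in the spirit of \cite{costincostin}. To compare this series with the true solution, we treat the pde as an evolution in $x$, a viewpoint used in control theory \cite{laurent}. To enter the singularities themselves, we change variables so that the equations become regular there. Such changes are known for integrable pdes \cite{huyan} and for ordinary differential equations \cite{filipuk}.

In section~\ref{sec:main} we state and prove the main result. In section~\ref{sec:other} we apply it to particular initial conditions and show that its spatial range is optimal. Section~\ref{sec:discussion} is a discussion, and Appendix~\ref{app} contains a continuation lemma that is used three times.

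\section{Initial conditions with a jump}\label{sec:main}

\subsection{Preamble}

Let $u_0\in L^\infty(\mathbb R)$ be real, and let $u$ be the bounded mild solution of (\ref{pde}). We place the point of interest at $x=0$ and assume that, for every $N$,
\begin{equation}
u_0(x)=\sum_{k<N}u_k^\pm x^k+\OO(|x|^N)\quad\mbox{as}\quad x\to0^\pm .
\label{data}
\end{equation}
This holds if $u_0$ is smooth up to $0$ from each side. Nothing more is assumed elsewhere. Let $n\ge0$ be the first index with $u_n^+\ne u_n^-$, and let $J=n!\,(u_n^+-u_n^-)$ be the jump in the $n$th derivative. Put
\[
d=p-1,\qquad \nu=nd+1,\qquad \kappa=\frac{\nu}{2d}=\frac n2+\frac1{2(p-1)},\qquad b=\kappa+\frac12,
\]
\[
L=\ln\frac1{\mu t},\qquad K=\frac a\mu\Big(\frac{J}{2\sqrt\pi}\Big)^{d}\,\ii^{\nu+d},\qquad
\Lambda_m=\kappa L-\frac{\Log K+2\pi\ii m}{d}\quad(m\in\mathbb Z).
\]
For small $t$, the map $\omega\mapsto\Lambda_m+b\Log\omega$ is a contraction of the half plane $\RE\omega\ge2b$. Its fixed point $\omega_m$ satisfies
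\begin{equation}
\omega_m-b\Log\omega_m=\Lambda_m,\qquad\mbox{so that}\qquad \omega_m=-b\,W\big(-b^{-1}\ee^{-\Lambda_m/b}\big)
\label{lambert}
\end{equation}
for a branch of the Lambert-$W$ function \cite{corless}. The predicted positions, velocities and amplitudes are
\[
z_m=2\ii(\mu t\,\omega_m)^{1/2},\qquad c_m=\frac{z_m}{2t},\qquad
B_m=\frac{J}{2\sqrt{\pi\mu t}}\Big(-\frac{2\mu t}{z_m}\Big)^{n+1}\ee^{-z_m^2/4\mu t}.
\]
Finally, let $\Pi=(2\pi\ii/d)\mathbb Z$ and $F(X)=(\ee^{dX}-1)^{-1/d}$, with $F>0$ for $X>0$.

\subsection{Location and type of the singularities}

Since $u$ may be multivalued in the complex plane, its principal branch is defined by continuation along rays from $x=0$.

\begin{theorem}\label{main}
Fix $M>0$. The following hold for all sufficiently small $t>0$, uniformly for $|m|\le ML$.
\begin{enumerate}
\item[(a)] There are points $s_m(t)$, analytic in $t$, with
\begin{equation}
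s_m=z_m+\OO(t^{1/2}L^{-3/2}),\qquad \frac{\mathrm ds_m}{\mathrm dt}=c_m\big(1+\OO(1/L)\big).
\label{location}
\end{equation}
The function $u(\cdot,t)$ continues analytically along the segment $[0,s_m)$, and near $s_m$ it is a convergent series
\begin{equation}
u=\sum_{j\ge-1}A_j(x-s_m)^{j/d},\qquad A_{-1}^{\,d}=-\frac{\mu}{ad}.
\label{puiseux}
\end{equation}
\item[(b)] Let $x$ belong to the region
\[
\mathcal R=\big\{|x|^2<M\mu tL,\quad (\IM x)^2-(\RE x)^2<4\mu t(\kappa L+b\ln L+M)\big\}.
\]
Then $u(\cdot,t)$ continues analytically along $[0,x]$, unless this segment contains one of the points $s_j$ or $\bar s_j$ supplied by (a) with $dM$ in place of $M$.
\item[(c)] Fix a path $\Gamma$ of finite length in $\mathbb C\setminus\Pi$ that starts on the positive real axis. For $t$ small, depending also on $\Gamma$, the principal branch continues along $x=z_m+\mu X/c_m$, $X\in\Gamma$, and there
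\[
u=B_m\big(F(X)+\OO(1/L)\big).
\]
\end{enumerate}
\end{theorem}

Consecutive points $z_m$ are of order $t^{1/2}L^{-1/2}$ apart, so the error in (\ref{location}) is a fraction $\OO(1/L)$ of the spacing. Every $m\in\mathbb Z$ gives a trajectory on some interval $0<t<t_m$, so infinitely many singularities are born at $t=0^+$. For fixed $m$,
\begin{equation}
s_m=2\ii(\mu t)^{1/2}\Big[\Lambda_m+b\ln(\kappa L)+\OO\Big(\frac{\ln L}{L}\Big)\Big]^{1/2},
\qquad \Big|\frac{\mathrm ds_m}{\mathrm dt}\Big|\sim\Big(\frac{\kappa\mu L}{t}\Big)^{1/2}.
\label{closest}
\end{equation}
If instead $m/L\to\lambda$, then
\begin{equation}
\frac{s_m}{2(\mu tL)^{1/2}}\to\ii\Big(\kappa-\frac{2\pi\ii\lambda}{d}\Big)^{1/2}.
\label{hyperbola}
\end{equation}
As $\lambda$ ranges over $\mathbb R$, this traces a convex branch of a hyperbola with asymptotic directions $\pi/4$ and $3\pi/4$.

\subsection{Small-time analysis}

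We now prove Theorem~\ref{main}. Replacing $t$ by $\mu t$ and $f$ by $f/\mu$, we take $\mu=1$. The letter $C$ denotes constants independent of $t$ and $m$, and $\asymp$ means that a ratio lies between $1/C$ and $C$.

\subsubsection{Inner region, $x=\OO(t^{1/2})$}

Write $\tau=t^{1/2}$, $\xi=x/\tau$ and $u=v(\xi,\tau)$. Then (\ref{pde}) is equivalent to
\begin{equation}
v_\xi=-\tfrac12\xi v+q+\tau f(v),\qquad q_\xi=\tfrac12(\tau\partial_\tau+1)v,
\label{system}
\end{equation}
where the first equation defines $q$. Formal solutions $v=\sum\tau^kv_k(\xi)$, $q=\sum\tau^kq_k(\xi)$ satisfy
\begin{equation}
v_k'=-\tfrac12\xi v_k+q_k+h_k,\qquad q_k'=\tfrac12(k+1)v_k.
\label{hierarchy}
\end{equation}
Here $h_k$ is the coefficient of $\tau^k$ in $\tau f(\sum\tau^jv_j)$, and involves only the $v_j$ with $j<k$. Define
\[
w(\xi)=\frac{J}{2\sqrt\pi}\Big(-\frac2\xi\Big)^{n+1}\ee^{-\xi^2/4}.
\]

\begin{lemma}\label{inner}
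The function $v$ is holomorphic for $|\xi|<1$, $|\arg\tau|<\pi/8$ and $|\tau|$ small. There are entire solutions of (\ref{hierarchy}) such that $v\sim\sum\tau^kv_k$ and $q\sim\sum\tau^kq_k$ to all orders as $\tau\to0$, uniformly for $|\xi|\le\frac12$, $|\arg\tau|\le\frac14$. Moreover, $P=\sum_{k<n}\tau^kv_k$ is a polynomial in $x$ and $t$, and
\begin{equation}
v_n=w\big(1+\OO(\xi^{-2})\big)+\OO(|\xi|^n)\quad\mbox{as}\quad|\xi|\to\infty,
\label{vn}
\end{equation}
uniformly in $\arg\xi$.
\end{lemma}

\begin{proof}
We use a standard complexified fixed-point argument (cf.~\cite{grujic}). Let $G(x,t)$ be the heat kernel. Consider holomorphic functions on the set
\[
0<|t|<2,\qquad |\arg t|<\pi/4,\qquad |\IM x|<|t|^{1/2},
\]
with norms $\|g\|_l=\sup|g|(1+|x|)^{-l}$. Put
\[
\mathcal Bg(x,t)=t\int_0^1\int_{\IM y=\sqrt\lambda\,\IM x}G_x(x-y,(1-\lambda)t)\,g(y,\lambda t)\dd y\dd\lambda .
\]
On the contour, $|\IM(x-y)|\le|(1-\lambda)t|^{1/2}$, so $G_x$ obeys its usual Gaussian bound and $\|\mathcal Bg\|_l\le C_l\|g\|_l$. The contour can be frozen locally by Cauchy's theorem, so $\mathcal Bg$ is holomorphic. Likewise, $\|G*g\|_l\le C_l$ for any function $g$ on $\mathbb R$ with $|g|\le(1+|x|)^l$.

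The function $u^\epsilon(x,t)=u(\epsilon x,\epsilon^2t)$ satisfies
\begin{equation}
u^\epsilon=G*u_0(\epsilon\,\cdot)-\epsilon\,\mathcal Bf(u^\epsilon).
\label{duhamel}
\end{equation}
For small $\epsilon>0$ this is a contraction on a fixed ball for $\|\cdot\|_0$, which gives the holomorphic extension. Define $\phi_k$ recursively by substituting $\sum\epsilon^k\phi_k$ for $u^\epsilon$, and $\sum\epsilon^ku_k^\pm x^k$ for $u_0(\epsilon x)$, in (\ref{duhamel}). Since $u_0$ is bounded, the error in (\ref{data}) is at most $C_N|x|^N$ on all of $\mathbb R$. If
\[
\Big\|u^\epsilon-\sum_{k<N}\epsilon^k\phi_k\Big\|_l=\OO(\epsilon^N)
\]
for some $l$, then (\ref{duhamel}) gives the same estimate for $N+1$, with a larger $l$. It holds for $N=0$, and hence for all $N$.

By scaling, $\phi_k=t^{k/2}v_k(x/t^{1/2})$. Taking $\epsilon=|\tau|$ gives the expansion of $v$, and Cauchy's estimates allow us to differentiate it. This yields the expansion of $q$ and the equations (\ref{hierarchy}), whose solutions are entire.

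The heat flow and $\mathcal B$ both preserve polynomials. Hence $\phi_k$ is a polynomial for $k<n$, and $v_n$ is a polynomial of degree at most $n$ plus $JI_n(\xi)$, where
\[
I_n(\xi)=\int_0^\infty G(\xi-y,1)\frac{y^n}{n!}\dd y .
\]
This is a repeated integral of the complementary error function, and $JI_n=w(1+\OO(\xi^{-2}))$ for $\RE\xi\le0$ \cite[\S7.18]{dlmf}. Since $I_n(\xi)+(-1)^nI_n(-\xi)$ is a polynomial of degree $n$, (\ref{vn}) follows.
\end{proof}

\subsubsection{Breakdown of the inner expansion}

The series in Lemma~\ref{inner} need not converge, so we replace it by one that does. Fix $N>n$. Keep $v_k,q_k$ for $k<N$, and for $k\ge N$ redefine them as the solutions of (\ref{hierarchy}) with $v_k(0)=q_k(0)=0$. Write
\[
\tilde v=\sum_{k\ge0}\tau^kv_k=P+v^\sharp,\qquad \tilde q=\sum_{k\ge0}\tau^kq_k,\qquad q^\sharp=\sum_{k\ge n}\tau^kq_k .
\]
Fix also $\beta_0\in(0,\frac14)$, and set
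\[
\varphi(\xi)=\tfrac14\max\{\RE(-\xi^2),\beta_0|\xi|^2\},\qquad
H(\xi)=\frac{\ee^{\varphi(\xi)}}{(1+|\xi|)^{n+1}},\qquad
\mathcal E(\xi,\tau)=\frac{|\tau|^\nu H^d}{1+|\xi|}.
\]

\begin{lemma}\label{converge}
There is $\delta_1>0$ such that the series converge locally uniformly on $\{\mathcal E<\delta_1\}$. There they solve (\ref{system}) and satisfy $|P|\le C$ and $|v^\sharp|+|q^\sharp|\le C|\tau|^nH$.
\end{lemma}

\begin{proof}
Work on a ray, with $r=|\xi|$. Then $\varphi=\beta r^2/4$ for some $\beta\in[\beta_0,1]$, and all constants below are uniform in the ray. By (\ref{vn}) and (\ref{hierarchy}), $|v_n|+|q_n|\le CH$. For $0<\rho_0\le1$, put
\[
\gamma(r)=\max\Big\{3n+6,\ \frac{d\beta r}{2\nu}-\frac{\nu+d}{\nu(1+r)}\Big\},\qquad
\rho(r)=\rho_0\exp\Big(-\int_0^r\gamma\Big).
\]
The second entry in the maximum is the logarithmic derivative of $(H^d/(1+r))^{1/\nu}$, and is the larger one for $r\ge C$. Therefore
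\begin{equation}
\rho^\nu H^d\asymp\rho_0^\nu(1+r),\qquad \gamma\ge(1+r)/C,\qquad \rho(1+r)\le C .
\label{rho}
\end{equation}
Let $y_k=|v_k|+|q_k|$. By (\ref{hierarchy}), for almost every $r$,
\[
y_k'\le\tfrac12(\beta r+k+3)y_k+|h_k| .
\]
For a fixed $k^*$, set $Y=H^{-1}\sum_{n<k\le k^*}y_k\rho^{k-n}$. We have $H'/H\ge\frac12\beta r-(n+1)$, and for $k>n$,
\[
\tfrac12(k+3)+n+1-(k-n)\gamma\le-\tfrac12\gamma .
\]
It follows that
\[
Y'\le-\tfrac12\gamma Y+(\rho^nH)^{-1}\sum_{n<k\le k^*}|h_k|\rho^k .
\]

To bound the sum, use the submultiplicative norm $\|\sum g_k\tau^k\|=\sum|g_k|\rho^k$. Since $P$ is a polynomial in $\tau\xi$ and $\tau^2$, we have $\|P\|\le C$. For the same reason, the terms of $f(P)$ of order at least $n$ in $\tau$ have norm at most $C\rho^n(1+r)^n\le C\rho^nH$. While $Y\le1$, the series $v^\sharp$ truncated at $k^*$ has norm at most $C\rho^nH$. Hence
\[
\sum_{n<k\le k^*}|h_k|\rho^k\le C\rho\big(\rho^nH+(\rho^nH)^p\big).
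\]
With (\ref{rho}), this gives $Y'\le\gamma(-\frac12Y+C\rho_0)$ as long as $Y\le1$. Also $Y(0)\le C\rho_0$, because only finitely many initial values are nonzero. For small $\rho_0$ we conclude that $Y\le1$ for all $r$ and $k^*$. By (\ref{rho}), $\mathcal E<\delta_1$ implies $|\tau|<\rho/2$ if $\delta_1$ is small, and the lemma follows.
\end{proof}

To sum the series near the edge of this domain, introduce
\begin{equation}
E(\xi,\tau)=-\frac{2a\tau(\tau^nw)^d}{\xi}=K\tau^\nu\omega^{-bd}\ee^{d\omega},\qquad \xi=2\ii\omega^{1/2}.
\label{E}
\end{equation}
Equation (\ref{lambert}) says that $E=1$ at $x=z_m$. Equivalently, $aB_m^d=-c_m$. For $j=1,2$, let
\[
\Sigma_j=\{\IM\xi>0,\ |\xi|>j,\ \RE(-\xi^2)>j\beta_0|\xi|^2\}.
\]
In $\Sigma_1$ we have $|w|\asymp H$ and $|E|\asymp\mathcal E$.

\begin{lemma}\label{resum}
There is $\delta_2>0$ such that, for large $\xi\in\Sigma_2$ and $|E|<\delta_2$,
\[
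v^\sharp=\tau^nw\big[(1-E)^{-1/d}+\OO(\xi^{-2})\big].
\]
\end{lemma}

\begin{proof}
Write $E=\sigma^\nu$ with $\sigma=\tau g(\xi)$ and $g$ holomorphic in $\Sigma_1$. Then
\[
\frac{w'}{w}=-\frac\xi2+\OO(\xi^{-1}),\qquad \frac{g'}{g}=-\frac{d\,\xi}{2\nu}+\OO(\xi^{-1}).
\]
Regard $Z=v^\sharp/(\tau^nw)$ and $\Theta=q^\sharp/(\tau^nw)$ as functions of $(\xi,\sigma)$. By Lemma~\ref{converge}, they are bounded and holomorphic for $\xi\in\Sigma_1$ and $|\sigma|<2\sigma_0$, for some $\sigma_0>0$. For $\xi\in\Sigma_2$ and $|\sigma|\le\sigma_0$, Cauchy's estimates give $Z_\xi,\Theta_\xi=\OO(\xi^{-1})$ and $Z_\sigma,\Theta_\sigma=\OO(1)$.

Take the terms of order at least $n$ in the second equation of (\ref{system}), and divide by $\tau^nw\xi$. This gives $\Theta+(d/\nu)\sigma\Theta_\sigma=\OO(\xi^{-1})$. Integrating along rays from $\sigma=0$, we obtain $\Theta=\OO(\xi^{-1})$.

The corresponding terms of the first equation give
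\[
v^\sharp_\xi+\tfrac12\xi v^\sharp=q^\sharp+a\tau(v^\sharp)^p+\OO\big(|\tau||v^\sharp|+|\tau||v^\sharp|^d+|\tau\xi|^n\big),
\]
with the derivative taken at fixed $\tau$. Since $E$ is bounded, $|\tau|$ is exponentially small in $|\xi|^2$, and $|\tau||\tau^nw|^{d-1}\le C|\tau|^{1/d}|\xi|$. The error term is therefore exponentially small after division by $\tau^nw$. Using $a\tau(\tau^nw)^d=-\frac12\xi\sigma^\nu$, we find
\[
(d/\nu)\,\sigma Z_\sigma-\sigma^\nu Z^p=\OO(\xi^{-2}).
\]
The left side vanishes at $\sigma=0$, so by Schwarz's lemma it is $\OO(|\sigma||\xi|^{-2})$. By (\ref{vn}), $Z(\xi,0)=1+\OO(\xi^{-2})$, so after reducing $\sigma_0$ we have $|Z-1|<\frac12$. Then $(Z^{-d})_\sigma=-\nu\sigma^{\nu-1}+\OO(\xi^{-2})$, and integration gives $Z^{-d}=1-E+\OO(\xi^{-2})$.
\end{proof}

\subsubsection{Comparison with the true solution}

From now on $t_0=\tau_0^2$ is a small real time, and $L$, $z_m$, $c_m$ and $B_m$ are evaluated at $t_0$. The functions $v$ and $\tilde v$ have Cauchy data at $\xi=0$ that differ by $\OO(\tau_0^N)$. The next proof shows that, over a distance $\OO(L^{1/2})$, this difference is amplified only by a power of $1/\tau_0$ that is independent of $N$.

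\begin{lemma}\label{compare}
Given $M_1>0$, there are $N$ and $\delta>0$ with the following property for small $\tau_0$. If $|\xi|\le M_1L^{1/2}$ and $\mathcal E(\xi,\tau_0)\le\delta$, then $v$ continues holomorphically along $[0,\xi]$ for $|\ln(\tau/\tau_0)|<\frac18$, and $|v-\tilde v|\le t_0$ there.
\end{lemma}

\begin{proof}
Let $\theta$ be the absolute constant of Lemma~\ref{ck}. Put
\[
\lambda=\frac{16M_1L^{1/2}}{\theta},\qquad \tau=\tau_0\ee^{s/4},\qquad
\Psi=\Big(v-\tilde v,\ \frac{q-\tilde q}{\lambda}\Big).
\]
Then $\Psi=\OO(\tau_0^N)$ at $\xi=0$ for $|s|<1$, and
\[
\partial_\xi\Psi_1=-\tfrac12\xi\Psi_1+\lambda\Psi_2+\tau[f(\tilde v+\Psi_1)-f(\tilde v)],\qquad
\partial_\xi\Psi_2=\frac2\lambda\,\partial_s\Psi_1+\frac{\Psi_1}{2\lambda}.
\]
Take $h=1/(4\lambda)$. Along rays $\mathcal E$ is increasing up to a constant factor, and $|\nabla\varphi|\le|\xi|/2$. Hence $\mathcal E\le C\delta$ within distance $h$ of the segment, for $|s|<1$. By Lemma~\ref{converge}, if $|\Psi|<1$ then
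\[
|\tau f'(\tilde v+\Psi_1)|\le C\big(\tau_0+\delta(1+M_1L^{1/2})\big)\le\lambda/2,
\]
provided that $\delta$ is small (depending on $N$). The undifferentiated terms of the system are then at most $2\lambda|\Psi|=|\Psi|/(2h)$.

We apply Lemma~\ref{ck} with $\alpha=2/\lambda$, $\Delta=1$ and $\ell\le\theta\lambda/16$. The number of steps satisfies $j\le\lambda^2/2+2$, so $j\alpha h\le\frac14+\lambda^{-2}\le\frac12$. Moreover $2^j\le4\tau_0^{-C_1}$, where $C_1$ depends only on $M_1$. Any $N>\max\{n,C_1+3\}$ gives the result.
\end{proof}

\subsubsection{Inner-inner regions, $x-z_m=\OO(t^{1/2}L^{-1/2})$}

We treat all $|m|\le dML$. For these indices, $\RE\omega_m\sim\kappa L$ and $|\omega_m|\le CL$. We can therefore choose $M_1\ge M^{1/2}$ and $\beta_0<\min\{\frac14,\kappa/M\}$ such that $\xi_m=z_m/\tau_0$ satisfies
\begin{equation}
|\xi_m|\le\tfrac12M_1L^{1/2},\qquad \RE(-\xi_m^2)\ge3\beta_0|\xi_m|^2 .
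\label{choice}
\end{equation}
We then fix $N$ and $\delta$ by Lemma~\ref{compare}. Introduce the moving frame
\[
x=z_m+\frac{X+T}{c_m},\qquad t=t_0+\frac{T}{c_m^2},\qquad u=B_mU(X,T).
\]
Equation (\ref{pde}) becomes
\begin{equation}
U_X=\mathcal F(U)+Q,\qquad Q_X=U_T,\qquad \mathcal F(U)=\frac{f(B_mU)}{c_mB_m}-U .
\label{frame}
\end{equation}
Since $aB_m^d=-c_m$, we have $|B_m|\asymp(L/t_0)^{1/(2d)}$. Also $\mathcal F(U)=-U^p-U$ plus a polynomial of degree less than $p$ whose coefficients are $\OO(1/B_m)$. The function $F$ solves the limiting steady equation $F'=-F^p-F$.

\begin{lemma}\label{layer}
There is a constant $X_0>1$ with the following property. Fix $\ell,\epsilon,R>0$. Consider paths of length at most $\ell$ that start in $\{\RE X=X_0,\ |X|\le\ell\}$ and stay at least $\epsilon$ from $\Pi$. For small $t_0$, the principal branch of $U$ continues along each such path for $|T|<R$. In a fixed neighbourhood of each point of the path,
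\[
U=F+\OO(1/L),\qquad Q=\OO(1/L).
\]
\end{lemma}

\begin{proof}
For bounded $X$ and $T$,
\[
\frac{\tau^2}{\tau_0^2}=1+\frac{4T}{\xi_m^2},\qquad
\frac{\xi^2}4=\frac{\xi_m^2}{4}\Big(1+\frac{2(X+T)}{\xi_m^2}\Big)^2\Big(1+\frac{4T}{\xi_m^2}\Big)^{-1}=\frac{\xi_m^2}4+X+\OO(1/L).
\]
Therefore $\tau^nw=B_m\ee^{-X}(1+\OO(1/L))$ and $E=\ee^{-dX}(1+\OO(1/L))$. Choose $X_0$ so large that $\RE X>X_0-1$ implies $\mathcal E\le\delta$ and $|E|<\delta_2$. Then Lemmas~\ref{resum} and~\ref{compare} give
\[
U=\ee^{-X}(1-\ee^{-dX})^{-1/d}+\OO(1/L)=F+\OO(1/L)
\]
on every bounded subset of $\{\RE X>X_0-1\}\times\mathbb C$. By Cauchy's estimates, $Q=\OO(1/L)$ on $\RE X=X_0$.

Now put $\Psi=(U-F,Q)$ and $s=T/(2R)$, so that
\[
\partial_X\Psi_1=\mathcal F(F+\Psi_1)-F'+\Psi_2,\qquad \partial_X\Psi_2=\frac{\partial_s\Psi_1}{2R}.
\]
Every branch of $F$ is bounded away from $\Pi$. We may thus take $\Delta=1$, $\eta=C/L$ and $\alpha=1/(2R)$ in Lemma~\ref{ck}, with $h$ and $j$ depending only on $\epsilon$, $\ell$ and $d$. The condition $j\alpha h\le\frac12$ holds once $R$ is large, and enlarging $R$ only strengthens the claim. The condition $2^j\eta\le1$ holds for small $t_0$.
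\end{proof}

\subsubsection{Local form of the singularities}

\begin{lemma}\label{local}
There is $r_*\in(0,1/d)$ such that the following holds for small $t_0$ and $|T|<1$. Continue $U$ along the real axis from $X_0$ to $r_*$. There is a holomorphic function $X_s(T)$, with $X_s,X_s'=\OO(1/L)$, such that this branch of $U$ is a meromorphic function of $(X-X_s)^{1/d}$ for $|X-X_s|<2r_*$. Its only pole there is a simple one at $X=X_s$, where $U^d\sim1/(d(X-X_s))$.
\end{lemma}

\begin{proof}
We use $y=1/U$ as an independent variable. For the limiting profile, the inverse of $y=1/F(X)$ is $X=\chi_0(y)^d$, where
\[
\chi_0(y)=\big(d^{-1}\ln(1+y^d)\big)^{1/d}=d^{-1/d}y+\cdots .
\]
Choose $r_*<1/d$ so small that $\chi_0$ has a holomorphic inverse on $|\chi_0|^d<3r_*$, with values in $|y|<\frac14$. Put $y_*=1/F(r_*)$.

Since $F'(r_*)\ne0$, Lemma~\ref{layer} shows that $y=1/U$ has an inverse $X=\mathcal X(y,T)=\chi_0^d+\OO(1/L)$ near $y_*$. This holds for $|T|<2R$, with any fixed $R$. Define
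\[
V=\mathcal X_T,\qquad S=Q+UV .
\]
Both are $\OO(1/L)$ at $y=y_*$ for $|T|<R$. With $U$ and $T$ as independent variables, (\ref{frame}) reads $\mathcal X_U=1/(\mathcal F+Q)$ and $Q_U=-V$. Consequently
\[
V_U=-\frac{S_T-UV_T}{(\mathcal F+Q)^2},\qquad S_U=UV_U .
\]
In terms of $y$, and with $D=y^p(\mathcal F+Q)=y^p\mathcal F(1/y)+y^d(yS-V)$, these equations become
\begin{equation}
V_y=\frac{y^{2d-1}(yS_T-V_T)}{D^2},\qquad
S_y=\frac{y^{2d-2}(yS_T-V_T)}{D^2},\qquad
\mathcal X_y=-\frac{y^{d-1}}{D}.
\label{hodograph}
\end{equation}
Because $d\ge1$, this system is regular at $y=0$. Indeed $y^p\mathcal F(1/y)=-1-y^d+\OO(y/B_m)$, so $|D|\ge\frac18$ for $|y|<\frac34$ and $|V|,|S|<\frac1{16}$.

Apply Lemma~\ref{ck} to $\Psi=(V,S)$, along the segments from $y_*$ to the points of the disc $|y|<\frac12$. Take $s=T/R$, $\mathsf B=0$, $h=\frac14$, $\Delta=\frac1{16}$, $\alpha=C/R$ and $\eta=C/L$. For large $R$, it shows that $V$ and $S$ are holomorphic and $\OO(1/L)$ for $|y|<\frac12$, $|T|<1$. The last equation of (\ref{hodograph}) extends $\mathcal X$ to the same domain, with
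\[
\mathcal X_y=\frac{y^{d-1}}{1+y^d}\big(1+\OO(1/L)\big).
\]
Hence $X_s(T)=\mathcal X(0,T)=\OO(1/L)$ and $X_s'=V(0,T)=\OO(1/L)$. Also $\mathcal X-X_s=\chi(y,T)^d$, where $\chi=\chi_0(1+\OO(1/L))$ is holomorphic.

By Rouch\'e's theorem, $\chi(\cdot,T)$ has a holomorphic inverse on $|\chi|^d<2r_*$. This inverse is close to that of $\chi_0$, and vanishes only at $0$. The function $1/\chi^{-1}((X-X_s)^{1/d})$ agrees with $U$ near $X=r_*$, and so is the required continuation. Finally, $D=-1$ at $y=0$, so $\mathcal X-X_s\sim y^d/d$.
\end{proof}

\subsubsection{Completion of the proof}

Set $T=0$. In any bounded part of the $X$-plane, rays from $x=0$ are straight lines with direction $-\omega_m(1+\OO(1/L))$. By (\ref{choice}), they run towards decreasing $\RE X$ at an angle to the vertical that is bounded below. By Lemma~\ref{layer} and the monodromy theorem, $U$ is single-valued on each compact convex subset of $\RE X>0$ once $t_0$ is small, and there it is the principal branch. Part (c) now follows from Lemma~\ref{layer}.

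For part (a), put $s_m(t_0)=z_m+X_s(0)/c_m$. The ray through this point enters the disc of Lemma~\ref{local} while $\RE X$ is still bounded below by a positive constant. It therefore arrives on the branch described there. This gives (\ref{puiseux}), because
\[
u^d=B_m^dU^d\sim-\frac{1}{ad(x-s_m)} .
\]
The estimate for $s_m$ follows from $|c_m|\asymp(L/t_0)^{1/2}$. For real $t$ near $t_0$, the only nearby singularity of this branch is at $z_m+(X_s(T)+T)/c_m$, with $T=c_m^2(t-t_0)$. This point must be $s_m(t)$. Hence $s_m$ is analytic in $t$, and its derivative at $t_0$ is $c_m(1+X_s'(0))$.

For part (b), we may take $\IM x\ge0$ because $u$ is real on the real axis. Let $\xi=x/\tau_0$ and $\omega=-\xi^2/4$. If $\mathcal E(\xi,\tau_0)\le\delta$, then Lemma~\ref{compare} applies. Otherwise
\[
\varphi(\xi)-\kappa L-2b\ln(1+|\xi|)=d^{-1}\ln\mathcal E\ge-C .
\]
Since $\beta_0|\xi|^2/4\le\kappa L/4$, this forces $\varphi=\RE\omega$ and $|\omega|\asymp L$. Combining it with the upper bound in the definition of $\mathcal R$, we get $\RE(\omega-b\Log\omega)=\kappa L+\OO(1)$. So $\omega-\omega_m=\OO(1)$ for some $|m|\le dML$, which means that $x$ has a bounded coordinate $X$. In this coordinate, the nearby points $z_{m+k}$ lie at $2\pi\ii k/d+\OO(1/L)$.

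Follow the ray from $\RE X=X_0$ to $x$, and fix a small $\epsilon>0$. If this segment stays at least $\epsilon$ from $\Pi$, then Lemma~\ref{layer} applies. If not, it approaches exactly one point of $\Pi$, and by changing $m$ we may assume that this point is $0$. For small $\epsilon$, the ray enters the disc $|X|<r_*$ while $\RE X>\epsilon$. Lemma~\ref{local} then continues $U$ across the disc, unless the ray meets $X_s$. Replacing the chord by an arc of $|X|=r_*$ that passes on the same side of $X_s$ does not change the continuation. Lemma~\ref{layer}, applied to this modified path, covers the rest of the segment. This proves Theorem~\ref{main}. \qed

\section{Particular initial conditions}\label{sec:other}

\subsection{Burgers' equation}

For $f=u^2/2$ we have $d=1$ and $\kappa=(n+1)/2$, and (\ref{puiseux}) is a simple pole with residue $-2\mu$. By (\ref{closest}), the closest poles satisfy
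\[
s_m\sim\ii\big(2(n+1)\mu t\ln(1/t)\big)^{1/2}.
\]
Together with (\ref{hyperbola}), this establishes the conjectured convex string of \cite{gdm} for a jump in any derivative between smooth pieces.

The unit step down has $n=0$, $J=-1$ and $K=1/(4\mu\sqrt\pi)$. Then (\ref{lambert}) gives $z_m^2=4\mu t\,W(-t^{1/2}/(4\sqrt{\mu\pi}))$, which is the formal prediction of \cite{gdm}. The step up reverses the sign of $K$, and so shifts the string by half a spacing. For the ramp equal to $1$ for $x<0$ and $\ee^{-x}$ for $x>0$, we have $n=1$ and $J=-1$. Then
\[
\Lambda_m=\ln(1/t)+\ln(4\sqrt\pi)-(2m+\tfrac12)\pi\ii,
\]
which agrees with Appendix~B of \cite{gdm} after relabelling $m$.

The points $z_m$ depend on $u_0$ only through $n$ and $J$. The theorem thus applies separately at each discontinuity of the top-hat and saw-tooth initial conditions of \cite{gdm}, or of any other bounded piecewise-smooth function. This proves their locality conjecture in $\mathcal R$, and shows how the size of the jump enters: $\Lambda_m$ contains the term $-\ln|J|$.

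\subsection{A cubic flux}

For $u_t+u^2u_x=\mu u_{xx}$ with a step of size $J$, we have $d=2$, $\kappa=\frac14$, $b=\frac34$ and $K=-\ii J^2/(12\pi\mu)$. The singularities are branch points with $u^2\sim-3\mu/(2(x-s_m))$, and the closest satisfy $s_m\sim\ii(\mu t\ln(1/t))^{1/2}$. In contrast to Burgers' equation, steps up and down of equal size have the same points $z_m$.

\subsection{Initial conditions without a jump}

Suppose that $u_k^+=u_k^-$ for every $k$. Lemmas~\ref{inner}, \ref{converge} and~\ref{compare} do not use $J\ne0$, so they hold with any $n$. Taking $n$ so large that $\kappa>M/4$ gives $\mathcal E\le\delta$ throughout $|x|^2\le M\mu tL$ for small $t$. So, for every $M$, this disc is eventually free of singularities.

For $j\ge1$, this applies to $u_0=\ee^{-1/x^2}\sin(\ee^{1/(jx^2)})$, which is in $C^{j-1}$ but not in $C^j$. A mere failure of smoothness is therefore not enough to produce singularities on the scale $(tL)^{1/2}$.

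\subsection{Optimality of the range}

The constant $M$ in Theorem~\ref{main}(b) cannot be allowed to grow as $t\to0^+$, however slowly.

\begin{proposition}\label{optimal}
Let $M(t)\to\infty$ as $t\to0^+$, and consider Burgers' equation with $\mu=1$. There is a bounded $u_0$, differing from the unit step down by a $C^\infty$ function supported in $[0,1]$, such that $u(\cdot,t)$ has a pole in
\[
\mathcal S_t=\{0<\arg x<\pi/6,\ |x|^2<M(t)\,tL\}
\]
for arbitrarily small values of $t$.
\end{proposition}

\begin{proof}
We may assume that $M(t)\le L$. Let $\mathcal P$ be the set of real $\psi\in C^\infty$ with support in $[0,1]$ and $\sup|\psi|<\frac12$. It is open in a Fr\'echet space, and hence is a Baire space. Put
\[
\Phi_0=\max\{\ee^{-x/2},1\}+\psi,\qquad u_0=-2\Phi_0'/\Phi_0 .
\]
By the Cole-Hopf transform, the poles of $u$ are the zeros of $\Phi=G*\Phi_0$. Let $\mathcal P_j$ consist of those $\psi$ for which $\Phi(\cdot,t)$ has a zero in $\mathcal S_t$ for some $t<1/j$. This set is open by Hurwitz's theorem, so it suffices to prove that it is dense.

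Functions vanishing near $0$ are dense in $\mathcal P$; fix one. Let $r=(M(t)tL/2)^{1/2}$ and $x=r(1+\ii/2)\in\mathcal S_t$. For real $y$,
\[
G(x-y,t)=G(r-y,t)\,\ee^{r^2/16t}\,\ee^{-\ii r(r-y)/4t}.
\]
For small $t$ we have $|r-y|\ge r$ on the support of $\Phi_0-1$, so $\Phi(x,t)$ stays bounded as $t\to0^+$. Take a nonzero bump function $\zeta\ge0$, and add to $\psi$ the function
\[
\psi_t(y)=\zeta\big((y-r)/t^{1/2}\big)\RE\big(A\,\ee^{\ii r(r-y)/4t}\big),\qquad A\in\mathbb C .
\]
By the Riemann-Lebesgue lemma, this changes $\Phi(x,t)$ by
\[
\tfrac12\ee^{r^2/16t}\big(IA+o(1)\bar A\big),\qquad I=\int G(y,1)\zeta(y)\dd y>0 .
\]
We can therefore make $\Phi(x,t)$ vanish with $A=\OO(\ee^{-r^2/16t})=\OO(t^{M(t)/32})$. Each derivative of $\psi_t$ costs at most a factor $1/t$, so $\psi_t\to0$ in $C^\infty$.
\end{proof}

These extra poles lie in $\mathcal R$ with $M=M(t)$. They do not belong to the string, since $\pi/4<\arg z_m<3\pi/4$.

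\section{Discussion}\label{sec:discussion}

We have shown that the Lambert-$W$ pattern found in \cite{gdm} does not depend on the linearisability of Burgers' equation. The positions $z_m$ are fixed by the viscosity, the leading term of the flux, and the order and size of the jump. The degree of the flux also determines the type of the singularities. Logarithms are absent because the conservation form leads to the regular system (\ref{hodograph}).

The theorem covers $m=\OO(\ln(1/t))$, the full range in which the formal result of \cite{gdm} is derived. Those authors observe that their formula also appears to work for much larger $m$ when the initial condition is a step. We have not proved this. Proposition~\ref{optimal} shows that a complete description on larger scales requires more than smoothness of the pieces, and piecewise analyticity is the natural hypothesis to try. We have also not treated the meeting of strings from different jumps, or the sheets far above the string when $p\ge3$.

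\appendix
\section{Continuation in the spatial variable}\label{app}

Consider the system
\begin{equation}
\Psi_z=\mathsf A(z,s,\Psi)\Psi_s+\mathsf B(z,s,\Psi),\qquad \Psi\in\mathbb C^2,
\label{cksystem}
\end{equation}
where $|\cdot|$ denotes the largest modulus of the entries. We use the Cauchy-Kovalevskaya theorem in the following form \cite[Ch.~3]{john}. There is an absolute constant $\theta\in(0,1)$ with this property. Suppose that $\mathsf A$ and $\mathsf B$ are holomorphic and bounded by $1$ on the unit polydisc, and that the data $\Psi(0,s)$ are holomorphic and bounded by $\frac12$ for $|s|<1$. Then (\ref{cksystem}) has a unique holomorphic solution for $|z|,|s|<\theta$, and $|\Psi|<1$ there. The constant is absolute because the majorant in the classical proof depends only on these bounds.

\begin{lemma}\label{ck}
Let $\Gamma$ be a path of length $\ell$ starting at $z_0$. Suppose that $\mathsf A$ and $\mathsf B$, continued along $\Gamma$, are holomorphic for $z$ within $h$ of each point of $\Gamma$, $|s|<1$ and $|\Psi|<\Delta$, with
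\[
|\mathsf A|\le\alpha,\qquad |\mathsf B|\le\frac{\eta+|\Psi|}{2h}.
\]
Let $j=\lceil2\ell/(\theta h)\rceil+1$, and assume that $j\alpha h\le\frac12$ and $2^j\eta\le\Delta$. Then the solution with holomorphic data $|\Psi(z_0,s)|\le\eta$, $|s|<1$, continues along $\Gamma$ for $|s|<\frac12$. It is holomorphic and bounded by $2^j\eta$ within distance $\theta h/2$ of each point of $\Gamma$.
\end{lemma}

\begin{proof}
Place points $z_0,\dots,z_{j-1}$ along $\Gamma$, ending at its endpoint, with arclength at most $\theta h/2$ between neighbours. Suppose that $|\Psi(z_i,s)|\le2^i\eta$ for $|s|<1-i\alpha h$. For any $s_*$ with $|s_*|<1-(i+1)\alpha h$, rescale
\[
z=z_i+h\hat z,\qquad s=s_*+\alpha h\hat s,\qquad \Psi=2^{i+1}\eta\,\hat\Psi .
\]
On the unit polydisc the new coefficients satisfy $|\hat{\mathsf A}|\le1$ and $|\hat{\mathsf B}|\le\frac34$, and the data are bounded by $\frac12$. The local solutions for different $s_*$ agree on overlaps by uniqueness. Together they define a solution for $|z-z_i|<\theta h$ and $|s|<1-(i+1)\alpha h$, bounded by $2^{i+1}\eta$. Induction on $i$ completes the proof.
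\end{proof}

\end{document}
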